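\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\KK}{\widetilde{K}}

\title{The immersion and embedding dimensions\\ of odd-torsion lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m$ be prime to $6$. For every even $n$ beyond an explicit bound, we determine the smallest Euclidean spaces in which the lens space $L^{2n+1}(m)$ can be smoothly immersed and smoothly embedded. For odd $n$ we obtain upper and lower bounds of the same form. The main tool is a binomial theorem for Euler classes in stable cohomotopy, which shows that the $K$-theoretic obstructions to the relevant vector field problem are the only ones. We also prove that, for any odd $m$ with least prime factor $p$, the PL and topological embedding dimensions of $L^N(m)$ are $pN/(p-1)+O(\log N)$.
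\end{abstract}

\noindent{\it 2020 MSC:} 57R40, 57R42, 55Q55, 57Q35.

\noindent{\it Keywords and phrases:} Euclidean embeddings of lens spaces, geometric dimension, stable cohomotopy Euler class, $K$-theory, metastable range.

\section{Main results}\label{start}

For $m>1$, let $L^{2n+1}(m)$ be the quotient of $S^{2n+1}\subset\C^{n+1}$ by the group of $m$-th roots of unity, and let $\eta$ be its canonical complex line bundle. We put $N=2n+1$, and write $\nu_p$ for the $p$-adic valuation. The least dimension of a Euclidean space in which a manifold $X$ smoothly immerses (embeds) is denoted by $\Imm(X)$ (by $\Emb(X)$).

Gonz\'alez, Landweber, and Shimkus~\cite{GLS} ask how the embedding dimension of a lens space depends on its torsion. They bound it when $m$ is a power of $2$, and their metastable embeddings carry over to other even $m$. Odd $m$ calls for different methods. By a theorem of Rees~\cite{Rees}, an odd-torsion lens space embeds in $\R^d$ throughout Haefliger's metastable range $2d\ge3(N+1)$, so any improvement has to be found below that range.

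For $w\ge0$, let $\kappa(w)$ be the largest $i\le w$ such that
\begin{equation}\label{kappa}
\nu_p\binom{n+i}{i}<\nu_p(m)+\left\lfloor\frac{2(w-i)}{p-1}\right\rfloor\quad\text{for some prime } p\mid m .
\end{equation}
Set $\kappa^-=\kappa(\lfloor n/2\rfloor)$ and $\kappa^+=\kappa(\lceil n/2\rceil)$.

\begin{theorem}\label{main}
Let $m$ be prime to $6$, let $n\ge 4m\log_5(mn)$, and put $L=L^{2n+1}(m)$. Then
\begin{align*}
N+2\kappa^-+1&\le\Imm(L)\le N+2\kappa^++1,\\
N+2\kappa^-+2&\le\Emb(L)\le N+2\kappa^++2.
\end{align*}
In particular, if $n$ is even and $\kappa=\kappa(n/2)$, then
$$\Imm(L)=2n+2\kappa+2\qquad\text{and}\qquad\Emb(L)=2n+2\kappa+3.$$
\end{theorem}

The number $\kappa^-$ is due to Kambe~\cite{Kambe}, who used Atiyah's $\gamma$-operations~\cite{Atiyah} to prove, for prime $m$, lower bounds one less than those above. Further nonimmersion and nonembedding results for special $n$ were obtained in~\cite{Kob,NK}. The main point of Theorem~\ref{main} is the upper bounds. As far as we know, the best general ones were Sjerve's immersion in codimension $2\lfloor n/2\rfloor+1$~\cite{Sjerve} and Rees' embedding in codimension $n+2$. Neither depends on the $p$-adic digits of $n$, and both can be arbitrarily far from optimal.

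\begin{example}\label{ex}
Let $m=p$ be prime and $n=p^r-1$. Then $n-2\kappa$ is the least even $d\ge0$ with $\nu_p(d+1)+\lfloor d/(p-1)\rfloor\ge r$, which is asymptotic to $(p-1)r$. For $p=5$ and $r=3$ we get
$$\Imm(L^{249}(5))=362,\qquad\Emb(L^{249}(5))=363,$$
whereas~\cite{Sjerve} and~\cite{Rees} give the upper bounds $374$ and $375$. Theorem~\ref{main} is also exact for some odd $n$. For instance, $\kappa^-=\kappa^+=56$ when $m=5$ and $n=123$.
\end{example}

The upper bounds rest on the following solution of the generalized vector field problem.

\begin{theorem}\label{gd}
Let $m$ be prime to $6$, let $M$ be an integer, and let $1\le w\le2k$. Over $L^{4w+1}(m)$, the realification of $M\eta$ is stably isomorphic to a bundle of rank $2k+1$ if and only if
\begin{equation}\label{condition}
\nu_p\binom Mi\ge\nu_p(m)+\left\lfloor\frac{2(w-i)}{p-1}\right\rfloor
\end{equation}
for all primes $p\mid m$ and all $i$ with $k<i\le w$.
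\end{theorem}

Below the metastable range, the answer may depend on the category. Write $\Emb_{\rm PL}$ and $\Emb_{\rm TOP}$ for the piecewise linear and topological analogues of $\Emb$.

\begin{theorem}\label{pl}
Let $m$ be odd, with least prime factor $p$, and let $L=L^N(m)$ with $N\ge3$. Then
$$\frac{pN}{p-1}-8p^2\log_pN\le\Emb_{\rm TOP}(L)\le\Emb_{\rm PL}(L)\le\frac{pN}{p-1}+5.$$
\end{theorem}

Here is the idea behind Theorem~\ref{gd}. As in the work of Haefliger and Hirsch~\cite{HH}, the obstruction is an Euler class in stable cohomotopy. In ordinary cohomology this class has the form $(a+b)^M$, and~(\ref{condition}) makes each relevant term of its binomial expansion vanish, even in $K$-theory. In cohomotopy there is no such sum, since the three Euler classes involved have different twistings. We show that the $M$-th power nevertheless factors through a homotopy colimit indexed by (a slight enlargement of) the ideal generated by those terms. This disposes of all higher obstructions at once.

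Our embeddings come from Browder's construction~\cite{Browder}, after desuspending a Pontryagin--Thom class one prime at a time. The smooth nonembeddings use a $K$-theoretic form of Massey's subalgebra argument~\cite{Massey}, whose cohomological form appears in~\cite[Section~3]{GLS}. The lower bound in Theorem~\ref{pl} is modelled on Davis' use of $v_2$-periodic Euler classes~\cite{Davis}.

Section~\ref{lower} proves the lower bounds in Theorem~\ref{main}. Section~\ref{binomial} contains the binomial theorem, and Section~\ref{gdproof} deduces Theorem~\ref{gd}. The proof of Theorem~\ref{main} is completed in Section~\ref{construct}. Section~\ref{comp} proves Theorem~\ref{pl} and lists the cases left open.

\section{Nonimmersions and nonembeddings}\label{lower}

Let $L=L^{2n+1}(m)$ and $y=\eta-1$. We use the following calculation (\cite{Kambe}, \cite[Theorem~1.1]{KS}), which reduces to the case of prime powers by localization.

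\begin{fact}\label{order}
$K(L)=\Z[y]/(y^{n+1},(1+y)^m-1)$. If $e=\nu_p(m)\ge1$ and $1\le j\le n$, the $p$-part of the order of $y^j$ is $p^{\,e+\lfloor(n-j)/(p-1)\rfloor}$.
\end{fact}

Put $\sigma=\eta+\bar\eta-2=\bar\eta y^2$. The total $\gamma$-class of $M\sigma$ is
\begin{equation}\label{gamma}
\gamma_t(M\sigma)=\sum_i\binom Mi\sigma^i(t-t^2)^i .
\end{equation}
If $i$ is the largest index with $\binom Mi\sigma^i\ne0$, it follows that $\gamma^{2i}(M\sigma)\neq0$. The $\gamma$-classes of a bundle vanish above its rank, so~(\ref{condition}) is necessary in Theorem~\ref{gd}.

Assume now the hypotheses of Theorem~\ref{main}. Since $\nu_p\binom{n+i}{i}\le\log_p(2n)$ for $i\le n$, we have, for any prime $p\mid m$,
\begin{equation}\label{size}
n-2\kappa^-<(p-1)\log_p(2n)+2,\qquad\text{and so}\qquad\kappa^+\ge\kappa^->n/4 .
\end{equation}
In the rest of this section $\kappa=\kappa^-$. The stable normal bundle of $L$ is $-(n+1)\eta$. By Fact~\ref{order} and~(\ref{gamma}), the class
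$$\gamma=\gamma^{2\kappa}(-(n+1)\sigma)\in\KK(L)$$
is nonzero at some prime $p\mid m$. We localize at that prime and put
$$e=\nu_p(m),\qquad r=2e+\nu_p(\kappa)+\nu_p(\kappa+n+1).$$
Then $r\le2\log_5(mn)$, so $n\ge2(p^e-1)r$.

\begin{lemma}\label{divisible}
Every element of $\KK(L)$ killed by $p^r$ is divisible by $p^r$. In particular its square is zero.
\end{lemma}
\begin{proof}
Let $\mathcal A=\Z_{(p)}[y]/(g)$, where $g=((1+y)^{p^e}-1)/y$. Multiplication by $y$ identifies $\mathcal A/(y^n)$ with $\KK(L)$. The ring $\mathcal A$ is torsion-free and $y^{p^e-1}\in p\mathcal A$, so $y^n\in p^{2r}\mathcal A$. Hence $p^r\alpha\in(y^n)$ implies $\alpha\in p^r\mathcal A$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
Let $\xi$ be a bundle of rank $2\kappa$ over a finite complex mapping to $L$, stably isomorphic to the pull-back of $-(n+1)\eta$. It is a spin bundle. Its $K$-theory Euler class $u=\Delta^+(\xi)-\Delta^-(\xi)$ satisfies
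$$u^2=\pm\lambda_{-1}(\xi\otimes\C)=\pm\gamma .$$
Put $k=2m+1$. The Adams operation $\psi^k$ is the identity on $K(L)$. By multiplicativity of the cannibalistic classes,
$$\psi^ku=\theta u,\qquad\text{where}\quad\theta=k^{\kappa+n+1}(\eta^{-m}+\cdots+\eta^{m})^{-(n+1)}\in K(L).$$
The element $\theta$ has rank $k^\kappa$, and acts on $\KK(L)=(y)$ as multiplication by $k^{\kappa+n+1}$. Thus
\begin{equation}\label{theta}
(\theta-k^{\kappa+n+1})(\theta-k^\kappa)=0 .
\end{equation}
Note also that $(1-k^{\kappa+n+1})(1-k^\kappa)$ is $p^r$ times a unit.

If $L$ immerses in codimension $2\kappa$, take $\xi$ to be the normal bundle. Then $u=\psi^ku=k^{\kappa+n+1}u$, so $p^ru=0$. Lemma~\ref{divisible} gives $\gamma=0$, a contradiction.

Suppose next that $L$ embeds in $S^{N+2\kappa+1}$, with normal sphere bundle $E$. The ambient sphere has even dimension, so the Mayer--Vietoris sequence gives
$$\KK(E)=\KK(L)\oplus\Lambda,$$
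where $\Lambda$ is the image of the reduced $K$-theory of the complement. This subgroup is closed under products and under $\psi^k$. Take $\xi$ to be the tangent bundle along the fibers of $E\to L$. For $\beta\in K(L)$, write $\beta u=\lambda-\alpha$ with $\lambda\in\Lambda$ and $\alpha\in\KK(L)$. By~(\ref{theta}), the operator $(\psi^k-k^{\kappa+n+1})(\psi^k-k^\kappa)$ kills $\beta u$. Applying it gives $p^r\alpha\in\Lambda\cap\KK(L)=0$. Consequently $p^rK(L)u\subset\Lambda$.

Now take $\beta=1$. Lemma~\ref{divisible} shows that $\alpha^2=0$ and $\alpha u\in\Lambda$. Therefore
$$\pm\gamma=u^2=\lambda^2-2\alpha u\in\Lambda\cap\KK(L)=0,$$
again a contradiction.
\end{proof}

\section{A binomial theorem for Euler classes}\label{binomial}

Fix a prime $p\ge5$ and put $h=(p-1)/2$. In this section spectra are $p$-local and diagrams are homotopy coherent. A spectrum is $d$-connective if its homotopy groups vanish below degree $d$. Let $F$ be the fiber of $S^0\to H\Z_{(p)}$. It is $(2p-3)$-connective, so $\pi_d(S^0)=0$ for $d=1,2,3$.

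We work with spectra parametrized by $\mathbb H\mathrm P^\infty\times\mathbb H\mathrm P^\infty$. For a vector bundle $V$, the dual $S^{-V}\to S^0$ of the zero section is the cohomotopy Euler class of $V$. Let $A$ and $B$ be the two quaternionic Hopf bundles, and let $W$ be the real $4$-plane bundle $\mathrm{Hom}_{\mathbb H}(A,B)$. Denote the Euler class of $W$ by $z$. Restriction to the maximal torus shows that, in ordinary cohomology,
\begin{equation}\label{ordinary}
e(W)=\pm e(A)\pm e(B).
\end{equation}

Consider the towers $\{S^{-iA}\}_{i\ge0}$ and $\{S^{-jB}\}_{j\ge0}$, with maps given by Euler classes, and the tower $S^0\xleftarrow{\,p\,}S^0\xleftarrow{\,p\,}\cdots$. Their smash product is a diagram $R$ indexed by the monomials in three variables $a,b,\tau$:
$$R(a^ib^j\tau^s)=S^{-iA-jB},$$
with a map $R(u')\to R(u)$ whenever $u$ divides $u'$. We identify a monomial ideal $I$ with the set of its monomials, and define
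$$R(I)=\operatorname*{hocolim}_{u\in I}R(u)\longrightarrow R(1)=S^0 .$$
If $I=(u)$ then $R(I)=R(u)$. Moreover $R(I+I')$ is the homotopy pushout of $R(I)\leftarrow R(I\cap I')\to R(I')$, because every chain in $I\cup I'$ lies in $I$ or in $I'$. The same remarks apply to sets of tuples of monomials that are closed under taking multiples.

We write $z^M\in I$ if $z^M\colon S^{-MW}\to S^0$ factors through $R(I)$.

\begin{theorem}\label{bin}
Let $\mm=(\tau,a^h)$. For every $M\ge1$,
$$z^M\in J_M,\qquad\text{where}\quad J_M=\sum_{i=0}^M\mm^{\nu_p\binom Mi}\,a^ib^{M-i}.$$
\end{theorem}

We first record the multiplicative structure that the proof uses.

\begin{lemma}\label{mult}
For each $l\ge2$ there is a natural transformation
$$\mu\colon R(u_1)\wedge\cdots\wedge R(u_l)\to R(u_1\cdots u_l)$$
which is the identity at $(1,\dots,1)$ and is invariant, up to natural homotopy, under permutations of the factors. Also, multiplication by $p$ on $R$ is naturally homotopic to $R(u)=R(\tau u)\to R(u)$.
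\end{lemma}
\begin{proof}
It suffices to treat the three towers separately. Natural transformations between two diagrams on $\mathbb N^l$, and homotopies between them, can be built one unit cube at a time. On a $d$-cube the obstructions lie in $\pi_{d-1}$ and $\pi_d$, respectively, of the space of maps from the first diagram at the initial vertex to the second diagram at the final vertex.

The first two towers are obtained from $0\subset\C\subset\C^2\subset\cdots$ by applying the symmetric monoidal functors $V\mapsto S^{-V\otimes_\C A}$ and $V\mapsto S^{-V\otimes_\C B}$, defined on Hermitian spaces and isometric embeddings. So we compare the diagrams $\C^{i_1+\cdots+i_l}$ and $\C^{i_1}\oplus\cdots\oplus\C^{i_l}$. The mapping space attached to a $d$-cube is a Stiefel manifold $U(i+d)/U(d)$, which is $2d$-connected. Hence a natural transformation exists and is unique up to homotopy. Uniqueness gives the invariance.

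For the third tower every mapping space is $\Omega^\infty S^0$, whose groups $\pi_1,\pi_2,\pi_3$ vanish. So, for $l\le3$, a natural transformation is determined up to homotopy by its degrees at the vertices, and there is one of degree $1$. The case $l=1$ gives the last assertion. The cases $l=2,3$ give a binary product that is commutative and associative up to natural homotopy. We take its iterates.
\end{proof}

The lemma has two consequences:
\begin{itemize}
\item[(a)] If $z^M\in I$ and $z^{M'}\in I'$, then $z^{M+M'}\in II'$.
\item[(b)] If $\tau I\subset I'\subset I$, then multiplication by $p$ is null on $R(I)/R(I')$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{bin}]
Step 1. {\it The cases $M=1$ and $M=p$.}
Put $Q=S^0/R(J_M)$. We must show that $z^M$ vanishes in $[S^{-MW},Q]$. It vanishes in $[S^{-MW},H\Z_{(p)}\wedge Q]$: by~(\ref{ordinary}) and the Thom isomorphism, each term in the binomial expansion of $e(W)^M$ factors through $H\Z_{(p)}\wedge R(u)$ for some $u\in J_M$. So it is enough to prove that $[S^{-MW},F\wedge Q]=0$.

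Every monomial $a^ib^j$ outside $J_M$ has $i+j\le M+h-1$. Adjoin these monomials to $J_M$ one at a time, in order of decreasing degree. This gives a finite filtration of $Q$ whose quotients are $S^{-iA-jB}\wedge S^0/R(a,b)$, possibly smashed with the mod $p$ Moore spectrum. Now $S^0/R(a,b)$ is the fiberwise dual of the bundle $S(A)\times S(B)$ with a disjoint base point, and the total space of this bundle is contractible. The corresponding spectrum of maps from $S^{-MW}$, after smashing with $F$, is therefore $\Sigma^{4(M-i-j)}F$ or $\Sigma^{4(M-i-j)}F/p$. Both are $3$-connective, as $4(1-h)+2p-3=3$.

\smallskip
Step 2. {\it From $P=p^r$ to $pP$, for $r\ge1$.}
Write $I=J_P=I_a+I_b+I_c$, where $I_a=(a^P)$, $I_b=(b^P)$, and $I_c$ is the sum of the terms with $0<i<P$. Put $I'=J_{pP}$. Since $I_a+I_c\subset\mm$, we have
\begin{equation}\label{separate}
I_b\cap(I_a+I_c)\subset\mm I .
\end{equation}
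Recall that $\nu_p\binom Pi=r-\nu_p(i)$ for $0<i\le P$. It follows that
$$\nu_p\binom{pP}{i_1+\cdots+i_p}\le1+\max_l\nu_p\binom P{i_l}\qquad(0\le i_l\le P),$$
and hence
\begin{equation}\label{absorb}
I_a^p+I_b^p+\mm I^p+I_c^2I^{p-2}\subset I' .
\end{equation}

The spectrum $R(I)^{\wedge p}$ is a homotopy colimit over the set $\mathcal U$ of $p$-tuples of monomials in $I$. Let $\mathcal V\subset\mathcal U$ consist of the tuples whose product lies in $I'$, and let $Q$ be the quotient of $R(I)^{\wedge p}$ by the homotopy colimit over $\mathcal V$. Then $\mu$ induces a map
$$\bar\mu\colon Q\to R(I^p+I')/R(I').$$

To each tuple $(u_1,\dots,u_p)\in\mathcal U-\mathcal V$ we assign a nonempty proper subset $T$ of $\{1,\dots,p\}$. By~(\ref{separate}) and~(\ref{absorb}), each $u_l$ lies in exactly one of $I_b$ and $I_a+I_c$. If some entry lies in $I_b$, let $T=\{l:u_l\in I_b\}$. This is a proper subset by~(\ref{absorb}). Otherwise let $T=\{l:u_l\in I_c\}$, which has exactly one element, again by~(\ref{absorb}). If one tuple in $\mathcal U-\mathcal V$ divides another, then both fall under the same case and have the same $T$. Therefore $Q$ splits as a wedge $\bigvee_TQ_T$.

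The cyclic permutation $g$ of the factors permutes the sets $T$ freely. Let $\pi\colon Q\to Q$ be the projection onto the summands indexed by a set of orbit representatives, so that $\sum_{l=0}^{p-1}g^l\pi g^{-l}$ is the identity. Let $f\colon S^{-PW}\to R(I)$ be a lifting of $z^P$, and let $\phi\colon S^{-pPW}\to Q$ be induced by $f^{\wedge p}$. We have $\bar\mu g\simeq\bar\mu$ by Lemma~\ref{mult}. We also have $g\phi\simeq\phi$, because $g$ acts on $pPW$ through an element of the connected group $SO(p)$. Thus
$$\bar\mu\phi=\sum_{l=0}^{p-1}\bar\mu\,g^l\pi g^{-l}\phi=p\,\bar\mu\pi\phi ,$$
which is zero by (b) and~(\ref{absorb}). So $\mu f^{\wedge p}$ lifts to $R(I')$, and $z^{pP}\in I'$.

\smallskip
Step 3. {\it Arbitrary $M$.}
Write $M=P_1+\cdots+P_t$ as a sum of powers of $p$, none repeated $p$ times. By (a), it suffices to see that $J_{P_1}\cdots J_{P_t}\subset J_M$. For $i=i_1+\cdots+i_t$ we have
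$$\frac{M!}{\prod P_l!}\,\prod_l\binom{P_l}{i_l}=\binom Mi\,\frac{i!}{\prod i_l!}\,\frac{(M-i)!}{\prod(P_l-i_l)!},$$
and the first factor on the left is prime to $p$. Hence $\sum_l\nu_p\binom{P_l}{i_l}\ge\nu_p\binom Mi$, as required.
\end{proof}

\section{Proof of Theorem~\ref{gd}}\label{gdproof}

In this section $L=L^{4w+1}(m)$. We pull $A$ back to $\eta\oplus\bar\eta$. For the next lemma, fix a prime $p\mid m$, put $e=\nu_p(m)$, and keep the conventions of Section~\ref{binomial}.

\begin{lemma}\label{null}
Let $I$ be the ideal generated by $a^{w+1}$ and the monomials $\tau^{e+\lfloor(w-i)/h\rfloor}a^i$ for $1\le i\le w$. Then $R(I)\to S^0$ is null over $L$.
\end{lemma}
\begin{proof}
Put $q=2p-2=4h$. The $E_2$-term of the Adams spectral sequence for $S^0$ vanishes when $0<t-s<qs-2$ (see~\cite[Theorem~3.4.5]{Ravenel}). The $E_2$-term for $F$ is obtained from it by deleting the $0$-stem and lowering filtrations by one. So, in a minimal Adams resolution $F=F_0\leftarrow F_1\leftarrow\cdots$, the spectrum $F_j$ is $(q(j+1)-2)$-connective. Multiplication by $p$ on $F_j$ lifts to a map $F_j\to F_{j+1}$. This gives a map of sequences
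\begin{equation}\label{sequences}
(F_0\to F_1\to F_2\to\cdots)\longrightarrow(F\xrightarrow{\,p\,}F\xrightarrow{\,p\,}F\to\cdots)
\end{equation}
which is the identity on the first term.

Let $I'$ be obtained from $I$ by omitting the generator $a^{w+1}$. Its minimal generators are
$$u_j=\tau^{e+j}a^{i_j},\qquad i_j=\max\{1,\,w+1-h(j+1)\},\qquad 0\le j\le\lfloor(w-1)/h\rfloor .$$
With $v_j=\tau^{e+j}a^{i_{j-1}}$, the spectrum $R(I')$ is the homotopy colimit of the zigzag
$$R(u_0)\leftarrow R(v_1)\to R(u_1)\leftarrow R(v_2)\to\cdots .$$
The map $R(I')\to S^0$ factors through $R(\tau^ea)\to S^0$. The latter lifts to $F$, because $p^e$ kills $H^4(L;\Z_{(p)})$. We claim that the restriction
$$[R(\tau^ea),F]\to[R(I'),F]$$
is zero.

Let $\Gamma$ denote the spectrum of sections over $L$. The spectrum of maps from $R(\tau^{e+j}a^i)$ to $F$ is $\Gamma(S^{iA}\wedge F)$, and increasing $j$ acts by multiplication by $p$ on $F$. By~(\ref{sequences}), the restriction factors through $\pi_0$ of the homotopy limit of a zigzag with $\Gamma(S^{i_jA}\wedge F_j)$ at $u_j$ and $\Gamma(S^{i_{j-1}A}\wedge F_j)$ at $v_j$. Since
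$$4i_j+q(j+1)-2\ge4w+2>\dim L\qquad\text{and}\qquad i_{j-1}>i_j,$$
the terms at $u_j$ have trivial $\pi_0$, and those at $v_j$ have trivial $\pi_1$. So the homotopy limit has trivial $\pi_0$, which proves the claim.

It follows that $R(I)\to S^0$ factors through $R(I)/R(I')=S^{-(w+1)A}/p^e$. The dual of this spectrum has $(4w+3)$-connective fibers, so every map from it to $S^0$ is null over $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gd}]
Necessity was shown in Section~\ref{lower}. Assume~(\ref{condition}). Adding a high power of $m$ to $M$ affects neither this condition nor the stable class of $M\eta$, so we take $M$ large compared with $w$ and $k$. Put $t=2(M-k)$ and $\zeta=M(\eta\oplus\bar\eta)$.

\smallskip
Step 1. {\it An Euler class vanishes.}
Let $H$ be the Hopf bundle over $\C\mathrm P^{t-1}$, and pull $B$ back to $H\oplus\bar H$. Over $L\times\C\mathrm P^{t-1}$, the bundle $MW$ becomes $\mathrm{Hom}_\C(H,\zeta)$. We show that its integral cohomotopy Euler class is zero.

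Localize at a prime $p\mid m$, and let $I$ be as in Lemma~\ref{null}. If $\tau^sa^i\in I$, then $\mm^sa^i\subset I$. So~(\ref{condition}) and Theorem~\ref{bin} give
$$z^M\in J_M\subset I+(b^{M-k}).$$
The map $R(I)\to S^0$ is null by Lemma~\ref{null}, and $R(b^{M-k})\to S^0$ is null because $\dim\C\mathrm P^{t-1}<4(M-k)$. Hence $S^0$ is a retract of each of their cofibers. It is then a retract of the smash product of these cofibers, which is the cofiber of $R(I+(b^{M-k}))\to S^0$. So this last map is null, and $z^M=0$ at $p$.

After inverting $m$, the transfer shows that it suffices to check vanishing on $S^{4w+1}\times\C\mathrm P^{t-1}$. There $\zeta$ is trivial of complex rank $2M\ge t$, so $\mathrm{Hom}_\C(H,\zeta)$ has a nowhere zero section.

\smallskip
Step 2. {\it Complex frames.}
As $M$ is large, Step~1 and the suspension theorem give a nowhere zero section of $\mathrm{Hom}_\C(H,\zeta)$. Equivalently, there is a fiberwise $S^1$-map $L\times S(\C^t)\to S(\zeta)$. The inclusion
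$$U(2M)/U(2k)\longrightarrow\mathrm{Map}^{S^1}(S(\C^t),S(\C^{2M}))$$
is $(8k+1)$-connected, by the argument of~\cite{HH}. Indeed, restriction to $\C^j\subset\C^t$, for $j\le t$, gives a map of towers of fibrations. On the $j$-th fibers it is the iterated suspension $S^{4M-2j+1}\to\Omega^{2j-2}S^{4M-1}$, and $4M-2j+1\ge4k+1$. Since $\dim L\le8k+1$, the bundle $\zeta$ has $t$ independent complex sections.

\smallskip
Step 3. {\it Real frames.}
The bundle $\zeta$ is the complexification of $M\eta_\R$. Let $E_\R\subset E_\C$ be the bundles of $(t-1)$-frames in $M\eta_\R$ and in $\zeta$. Their fibers are
$$V=SO(2M)/SO(2k+1)\qquad\text{and}\qquad V_\C=U(2M)/U(2k+1).$$
Complex conjugation acts on $E_\C$ and fixes $E_\R$. The cohomology of $V_\C$ is an exterior algebra on classes $x_{2i-1}$, $2k+2\le i\le2M$, and conjugation multiplies $x_{2i-1}$ by $(-1)^i$. In degrees below $8k+8$ the invariant part has as a basis $1$ and the $x_{4j-1}$ with $j>k$. These restrict to a basis of $H^*(V;\Z[\frac12])$ in that range, because $x_{4j-1}$ transgresses to the Chern class $c_{2j}$, which restricts to $\pm p_j$.

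Thus, with $2$ inverted, the map from the fiberwise suspension spectrum $\Sigma^\infty_+E_\R$ to the invariant summand of $\Sigma^\infty_+E_\C$ is $(8k+6)$-connected. It commutes with the augmentations to $S^0$. By Step~2 the second augmentation has a section over $L$, so the first one does too. As $V[\frac12]$ is $(4k+2)$-connected, the suspension theorem then gives a section of the fiberwise localization $E_\R[\frac12]$.

The fiber of $V\to V[\frac12]$ has $2$-primary torsion homotopy groups. Since $m$ is odd, the only obstruction to lifting the section to $E_\R$ lies in the top cohomology of $L$, and it is detected on $S^{4w+1}$. Over the sphere, $\eta$ is canonically trivial and the section is an element of $\pi_{4w+1}(V)[\frac12]$. This element lifts to $\pi_{4w+1}(V)$, which is a finite group because the rational homotopy of $V$ lies in degrees $4j-1$ and $2M-1$. So $E_\R$ has a section. The orthogonal complement of this frame is the required bundle.
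\end{proof}

\begin{remark}\label{extend}
Altering the section on the top cell by $x\in\pi_{4w+1}(V)$ changes its pull-back to the sphere by $mx$. We may therefore assume that the pull-back is killed by a power of $m$. Let $f\colon S^{4w+1}\to L$ be a self-map of the sphere of that degree, followed by the projection. Extend $\eta$ over $L\cup_fe^{4w+2}$ by its canonical trivialization. Then the section extends as well.
\end{remark}

\section{Construction of embeddings}\label{construct}

We return to $L=L^N(m)$. In the next result $m$ is any odd number, and $p$ is its least prime factor. Let $\widehat L=L\cup_fe^{N+1}$, where $f$ is a self-map of $S^N$ of degree a power of $m$ (possibly $1$), followed by the projection. Extend $\eta$ over $\widehat L$ as in Remark~\ref{extend}.

\begin{proposition}\label{embed}
Let $c\ge3$ and $N\le(p-1)(c-1)$.
\begin{itemize}
\item[(i)] Suppose that $c$ is odd and that, over $\widehat L$, the bundle $-(n+1)\eta$ is stably isomorphic to a real vector bundle $\xi$ of rank $c$. Then $L$ embeds smoothly in $\R^{N+c+1}$.
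\item[(ii)] Suppose that, over $\widehat L$, the bundle $-(n+1)\eta$ is stably fiber homotopy equivalent to an $S^{c-1}$-fibration $\xi$ with a section. Then $L$ has a PL embedding in $\R^{N+c+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T$ be the Thom space of $\xi|_L$. The isomorphism $TL\oplus1\cong(n+1)\eta$ determines a Pontryagin--Thom class $\rho\in\pi^s_{N+c}(T)$. The first two steps show that $\rho$ comes from $\pi_{N+c}(T)$.

\smallskip
Step 1. {\it Away from $m$.}
The Thom space of $\xi$ is $\widehat T=T\cup e^{N+c+1}$. The covering $S^N\to L$, with the induced normal structure, represents $\chi\rho$, where $\chi\in\pi^0(L)$ is the transfer of $1$. The class $\chi$ extends over $\widehat L$, which is $\Z[\frac1m]$-acyclic, so $\chi=m$ once $m$ is inverted. The induced normal structure on $S^N$ is its standard framing. It bounds over the complex obtained by attaching a cell to $L$ along the projection, and $\widehat L$ maps to that complex by a $\Z[\frac1m]$-homology equivalence. Hence $m^j\rho$ vanishes in $\pi^s_{N+c}(\widehat T)$ for some $j$. So $m^j\rho$ is a multiple of the attaching map of the top cell of $\widehat T$, which is an unstable class.

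\smallskip
Step 2. {\it At a prime $\ell\mid m$.}
Localize at $\ell$, and let $\lambda$ be a primitive root modulo $\ell$. The space $T$ has a self-map $\psi$ that is stably multiplication by $\lambda$. In case (ii) this holds because $T$ is a suspension. In case (i), the double suspension theorem shows that $\Omega^cS^c\to\Omega^\infty S^0$ is $((c+1)(\ell-1)-2)$-connected. This number is at least $N$, so multiplication by $\lambda$ desuspends to a fiberwise self-map of $S^\xi$ over $L$.

Now use the Goodwillie tower $\{P_r\}$ of the identity~\cite{Goodwillie,Johnson}. Here $P_1T=\Omega^\infty\Sigma^\infty T$, the map $T\to P_rT$ is $((r+1)(c-1)+1)$-connected, and the fiber of $P_rT\to P_{r-1}T$ is $\Omega^\infty(\partial_r\wedge T^{\wedge r})_{h\Sigma_r}$ for a fixed spectrum $\partial_r$ with $\Sigma_r$-action. For $r<p$ the order of $\Sigma_r$ is invertible, so $\psi$ acts on the homotopy of this fiber as $\lambda^r$. Therefore $(\psi-\lambda^r)x$ lifts to $P_rT$ for every $x\in\pi_{N+c}(P_{r-1}T)$. For $2\le r<p$, the operator $\psi-\lambda^r$ acts on $\pi^s_*(T)$ as the unit $\lambda-\lambda^r$. It follows that $\pi_{N+c}(P_{p-1}T)\to\pi^s_{N+c}(T)$ is onto. Since $N+c\le p(c-1)+1$, so is $\pi_{N+c}(T)\to\pi^s_{N+c}(T)$.

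Integrally, the cokernel of this last map thus has no $\ell$-torsion for any $\ell\mid m$. By Step~1, $\rho$ is represented by a map $\alpha\colon S^{N+c}\to T$.

\smallskip
Step 3. {\it Browder's construction.}
We recall the argument of~\cite{Browder} in a form that allows $L$ to have a fundamental group. Let $(D,E)$ be the disc and sphere fibrations of $\xi\oplus1$ over $L$. Collapsing the canonical section gives a map $E\to T$. The homotopy pushout $D\cup_ET$ is simply connected and acyclic, hence contractible. So $\alpha$ makes $(D\cup_ET,S^{N+c})$ a pair homotopy equivalent to a disc and its boundary. As $(D,E)$ is a Poincar\'e pair and $T$ is simply connected, the five lemma shows that $(T;E,S^{N+c})$ is a Poincar\'e triad of dimension $N+c+1$.

In case (ii), we obtain a Poincar\'e embedding of $L$ in $S^{N+c+1}$ with complement $T\cup_\alpha e^{N+c+1}$. In codimension at least $3$, every Poincar\'e embedding is induced by a locally flat PL embedding~\cite[Corollary~11.3.1]{Wall}.

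In case (i), $D$ is a stably framed manifold. Its boundary $E$, with the map $E\to T$, represents $(\pm\rho,0)$ in the framed bordism group $\pi^s_{N+c}(T)\oplus\pi^s_{N+c}$. The map $\alpha$ represents the same class, up to orientation. A framed bordism between them is a degree one normal map to the triad $(T;E,S^{N+c})$, and it is the identity on $E$. Both $T$ and $S^{N+c}$ are simply connected. By the $\pi$-$\pi$ theorem~\cite[Theorem~3.3]{Wall}, surgery relative to $E$ turns the bordism into a manifold triad $C$ homotopy equivalent to $(T;E,S^{N+c})$. Then $D\cup_EC$ is a compact contractible smooth manifold of dimension at least $6$ with simply connected boundary. By the $h$-cobordism theorem it is a disc, and it contains $L$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
Take $w=\lceil n/2\rceil$, $k=\kappa^+$, and $M=-(n+1)$. Condition~(\ref{condition}) holds by the definition of $\kappa^+$, and $4k\ge n+1\ge2w$ by~(\ref{size}). Theorem~\ref{gd} represents $-(n+1)\eta$ by a bundle of rank $c=2k+1$ over $L^{4w+1}(m)\supset L$. Hirsch's theorem~\cite{Hirsch} gives an immersion of $L$ in codimension $c$.

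The bundle and its stable isomorphism with $-(n+1)\eta$ are defined over a complex $\widehat L$. For even $n$ this is Remark~\ref{extend}. For odd $n$, take the $(N+1)$-skeleton of $L^{N+2}(m)$. Finally $p\ge5$, so $(p-1)(c-1)\ge8k>N$. Proposition~\ref{embed}(i) gives an embedding in codimension $c+1$.
\end{proof}

\section{Smooth vs.~PL embedding dimension}\label{comp}

\begin{proof}[Proof of the upper bound in Theorem~\ref{pl}]
Let $c\ge4$ be the least even integer with $N\le(p-1)(c-1)$. Then $c+1\le N/(p-1)+5$. Let $SF_{c-1}$ be the monoid of pointed degree one self-maps of $S^{c-1}$, and let $SF$ be its stabilization. By the double suspension theorem, $BSF_{c-1}\to BSF$ is $(c(\ell-1)-1)$-connected at each odd prime $\ell$. For $\ell\mid m$ this number is at least $N+1$. The $(N+1)$-skeleton $\widehat L$ of $L^{N+2}(m)$ is $\Z[\frac1m]$-acyclic, so there is no obstruction to lifting the map $\widehat L\to BSF$ that classifies $-(n+1)\eta$. Now apply Proposition~\ref{embed}(ii).
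\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{pl}]
Let $Q$ be the least power of $p$ greater than $p\log_p(2n)$, so that $Q\le p^2\log_pN$. Let $i_0$ and $j_0$ be the largest multiples of $Q$ with
$$(p-1)(i_0+Q)\le n+1\qquad\text{and}\qquad j_0+Q\le n+1 .$$
We may assume $i_0>0$, since otherwise the asserted bound is less than $N$. Put $d=i_0+j_0$. Then $2d>pN/(p-1)-8Q$, so it suffices to rule out a topological embedding in $\R^{2d-1}$.

Such an embedding gives a locally injective map $g$ from the covering space $L'=L^N(p)$ to $\R^{2d-1}$. Let $U$ be the reduced real regular representation of $\Z/p$. Applying $g$ to $p$-tuples of nearby points that are not all equal, we get an equivariant map $S(TL'\otimes U)\to S((2d-1)U)$. Adding $U$ to both sides gives an equivariant map
$$S((n+1)\eta\otimes_\R U)\to S(2dU).$$

Let $E$ be Morava $E$-theory of height $2$, with a $p$-typical formal group law $G$. Write $E^0(B(\Z/p)^2)=E_0[[x,t]]/([p](x),[p](t))$, where $x$ is the Euler class of $\eta$. The Euler classes of $\eta\otimes_\R U$ and $2U$ are
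$$b=\prod_{j=1}^{p-1}\bigl(x+_G[j](t)\bigr)\qquad\text{and}\qquad z=\prod_{j=1}^{p-1}[j](t).$$
The equivariant map above and two Gysin sequences show that
\begin{equation}\label{ideal}
z^d\in(x^{n+1},b^{n+1}).
\end{equation}
The elements $[j](t)$ are the $\omega t$ with $\omega\in\Z_p$ and $\omega^{p-1}=1$. So $b$ is invariant under $x\mapsto\omega x$, and is a power series in $x^{p-1}$ and $t$. It reduces to $z$ at $x=0$ and to $x^{p-1}$ at $t=0$. Hence $z=a+b$, where $a$ is a unit multiple of $x^{p-1}$.

Pass to the quotient ring $\mathcal O$ that classifies full level $p$ structures on $G$. By~\cite[Proposition~4.3]{Drinfeld}, it is a regular local ring with parameters $x,t$. In $\mathcal O$, the prime $p$ is a unit multiple of the product of the $[i](x)+_G[j](t)$ over all nonzero $(i,j)\in(\Z/p)^2$. The associated graded ring of $\mathcal O$ is a polynomial ring in $x,t$. The initial forms of $a$ and $b$ are $\bar a=-x^{p-1}$ and $\bar b=x^{p-1}-t^{p-1}$. The initial form of $p$ is a unit multiple of $\bar a\bar b^{\,p-1}(\bar a+\bar b)$.

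By~(\ref{ideal}), the ideal $(a^{i_0+Q},b^{j_0+Q})$ contains $(a+b)^d$, and therefore also
\begin{equation}\label{window}
\sum_{|i-i_0|<Q}\binom di a^ib^{d-i}.
\end{equation}
Since $Q$ divides $i_0$ and $j_0$, the valuation $s=\nu_p\binom d{i_0}$ is strictly smaller than that of every other coefficient in this sum. So the initial form of~(\ref{window}) is a unit multiple of
$$\bar a^{\,i_0+s}\,\bar b^{\,j_0+(p-1)s}\,(\bar a+\bar b)^s .$$
As $\bar a,\bar b$ is a regular sequence, this form must lie in $(\bar a^{\,i_0+Q},\bar b^{\,j_0+Q})$. But $ps\le p\log_p(2n)<Q$, and the polynomial ring in $x,t$ is free over the polynomial ring in $\bar a,\bar b$. This is a contradiction.
\end{proof}

For fixed $m$ prime to $6$, Theorem~\ref{main} and~(\ref{size}) give $\Emb(L^N(m))=3N/2+O(\log N)$. The gap between the smooth and PL embedding dimensions therefore grows linearly with $N$. For instance, the proof above gives a PL embedding of $L^{249}(5)$ in $\R^{314}$, while by Example~\ref{ex} this manifold has no smooth immersion in $\R^{361}$.

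\begin{remark}
Apart from small $n$, two smooth cases with odd $m$ remain open. The first is that of odd $n$ with $\kappa^-<\kappa^+$. There Theorem~\ref{gd} is applied on a lens space two dimensions too large, and the obstruction on the top cell of $L$ has not been computed. The second is that of $m$ divisible by $3$. Lemma~\ref{mult} uses the vanishing of $\pi_3(S^0)_{(p)}$, which fails at $p=3$, and at that prime the inequality in Proposition~\ref{embed} holds only in the metastable range.
\end{remark}

\end{document}
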